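\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\Pos}{\mathcal P}
\newcommand{\TF}{\mathcal T(\mathcal F)}
\newcommand{\TFX}{\mathcal T(\mathcal F,\mathcal X)}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\gref}{g_{\mathit{ref}}}
\newcommand{\SUC}{\mathit{SUCCESS}}
\newcommand{\rn}[1]{\textbf{#1}}

\title{Termination of rewriting strategies:\\ a complete inductive approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

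\begin{document}
\maketitle

\begin{abstract}
Gnaedig and Kirchner proposed a sufficient condition for termination under
innermost, outermost and local strategies, based on induction, abstraction and
narrowing. We turn it into a necessary and sufficient condition, for all finite
rewrite systems and a class of strategies that covers these three. Proof trees
with one abstraction and one narrowing step always suffice. The induction
hypothesis concerns a term together with finitely many patterns inherited from
its context. Soundness rests on a focusing theorem: to witness non-termination,
one never needs to rewrite a context after entering it, even when rules are not
left-linear. We show that the inherited patterns cannot be dispensed with, and
that the focusing theorem fails for unrestricted forbidden patterns.
\end{abstract}

\section{Introducing the problem}

A rule-based program runs under a strategy, and many useful programs terminate
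only because of it. Methods for unrestricted rewriting cannot handle such
programs. One would like a single proof principle that applies to many
strategies and misses no terminating system.

Gnaedig and Kirchner \cite{GK05,GK09} proposed explicit induction on ground
terms as such a principle. From each term $f(x_1,\dots,x_n)$ they develop a
proof tree. Abstraction summarizes the rewriting of subterms, narrowing
describes the other steps, and each use of the induction hypothesis produces an
ordering constraint. Their main result \cite[Theorem~5.4.1]{GK05} asserts
innermost, outermost or local termination when there is a constructor constant,
the trees are finite and closed, and one $\F$-stable ordering with the subterm
property satisfies all constraints. No converse is claimed, and the construction
of the trees may diverge.

Complete methods are known in other forms. Dependency pairs characterize
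innermost termination \cite{AG00} and context-sensitive termination
\cite{AGL10}. Outermost rewriting has been encoded into standard rewriting
\cite{RZ09}, into context-sensitive rewriting, completely for quasi-left-linear
systems \cite{EH10}, and into innermost rewriting, completely for all systems
\cite{Thi09}. Programmable strategies also have faithful encodings
\cite{CLM17}. With an encoding, the proof is conducted on another rewrite
system.

The closest work is that of Gramlich and Schernhammer on forbidden patterns
\cite{GS09,GS10}, which include outermost rewriting. They consider termination
\emph{in a context}, an idea that we adopt, and obtain a sound and complete
criterion using contextual dependency pairs. Their chains carry the whole
accumulated context, which continues to be rewritten in parallel with the term
under study. They identify this as a major difficulty, and their analysis of
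contexts avoids it by using only linear patterns that satisfy a non-overlap
condition \cite[Section~4]{GS10}.

We show that the context can be frozen (Theorem~\ref{thm:focus}). This holds for
all linear patterns, and for outermost rewriting with arbitrary left-hand sides.
A frozen context can be replaced by a finite set of patterns, which we call a
guard. Induction on terms with guards then gives our main result,
Theorem~\ref{thm:main}: \emph{a system terminates under the strategy if and only
if it has an inductive proof.} The proof trees can be fixed in advance, with one
constraint per rule and one per argument position. The ordering only has to be
noetherian, and neither a constructor constant nor an auxiliary termination
proof is needed.

For innermost rewriting, the equivalence is essentially that of \cite{AG00}. The
new content concerns strategies in which the context can block a step. There we
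also prove that induction on terms alone cannot be complete
(Proposition~\ref{prop:plain}), and that our hypothesis on non-linear patterns
cannot be removed (Proposition~\ref{prop:sharp}). Along the way, we correct an
unsoundness in the outermost rules of \cite{GK05} (Example~\ref{ex:unsound}).

The following system $\R_1$ conveys the idea:
\[
\sy e\to\sy q(\sy e),\qquad
\sy d(\sy q(x))\to\sy q(\sy d(\sy d(x))),\qquad
\sy q(x)\to\sy f(x),\qquad
\sy f(\sy q(x))\to\sy b .
\]
Under the outermost strategy,
$\sy d^m(\sy e)\to^+\sy q(\sy d^{2m}(\sy e))\to\sy f(\sy d^{2m}(\sy e))\to^+\sy b$.
An induction on terms would justify termination of $\sy d^m(\sy e)$ by that of
$\sy d^{2m}(\sy e)$, which is not well founded. But below $\sy f$ we need less:
only that the argument cannot be rewritten forever \emph{without taking the form
$\sy q(x)$}. This weaker property follows by structural induction, and
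termination follows from it. Here the guard is $\{\sy q(x)\}$.

Section~\ref{sec:back} defines the strategies. Section~\ref{sec:ind} presents
the induction principle, Section~\ref{sec:constr} the constraints, and
Section~\ref{sec:proc} the procedure and the main theorem.
Sections~\ref{sec:inn}, \ref{sec:out} and~\ref{sec:loc} treat the innermost,
outermost and local strategies. Proofs are in the appendix.

\section{The background}\label{sec:back}

We fix a finite signature $\F$ containing a constant, and a finite set $\R$ of
rules $l\to r$ over $\TFX$, with $l\notin\X$ and
$\mathit{Var}(r)\subseteq\mathit{Var}(l)$. Only ground terms, the elements of
$\TF$, are rewritten. A term $u$ \emph{matches} $t$ if $t$ is an instance of
$u$. It is \emph{linear} if no variable occurs twice in it.

Let $\Pos$ be the set of words over $\{1,\dots,\alpha\}$, where $\alpha$ is the
greatest arity. Its elements are \emph{positions}, $\epsilon$ is the root, and
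the length $|p|$ is the \emph{depth} of $p$. We write $q\le p$, and say that $p$
is \emph{below} $q$, if $q$ is a prefix of $p$; equality is allowed.
Incomparable positions are \emph{parallel}. An ordering is \emph{noetherian} if
it has no infinite descending chain, and \emph{$\F$-stable} if it is closed
under contexts. It has the \emph{subterm property} if each term exceeds its
proper subterms.

\begin{definition}[guard]
A \emph{ban} is a pair $(u,W)$ of a pattern $u\in\TFX$ and a set
$W\subseteq\Pos$. A \emph{guard} is a finite set of bans. A guard $G$
\emph{allows $p$ in $t$} if there is no $(u,W)\in G$ such that $u$ matches $t$
and $p\in W$. It is \emph{admissible} if $W$ is finite or cofinite in each of
its bans whose pattern is non-linear.
\end{definition}

\begin{definition}[strategy]
A \emph{strategy} $S=(\Pi,E)$ consists of a guard $\Pi$ and, for each rule, an
arbitrary set $E(l\to r)$ of ground instances of $l$. There is a \emph{step}
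$t\to_p t[\sigma r]_p$ if $t|_p=\sigma l\in E(l\to r)$ and, for each
factorization $p=qw$, the guard $\Pi$ allows $w$ in $t|_q$. The strategy is
\emph{admissible} if $\Pi$ is. We say that $\R$ \emph{$S$-terminates} if there
is no infinite derivation, that is, no infinite sequence of steps.
\end{definition}

Innermost and outermost rewriting are admissible, and so is the evaluation
process of a local strategy, as we shall see. Context-sensitive rewriting uses
the bans $(f(x_1,\dots,x_n),\,i\Pos)$. Priorities between rules can be expressed
in $E$.

The definition extends that of forbidden patterns \cite{GS09}. Forbidding steps
at, strictly below, or strictly above the position $o$ of a pattern $u$
corresponds to the ban $(u,W)$ with $W=\{o\}$, $\{w\mid w>o\}$ or
$\{w\mid w<o\}$. In the last case, one also removes from $E$ the terms having an
instance of $u$ as a proper subterm. Thus admissibility can fail only for a
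non-linear pattern that forbids the steps strictly below some $o\ne\epsilon$.

By definition, $t\to_{qw}t'$ implies $t|_q\to_w t'|_q$; this is the extraction
lemma of \cite{GS10}. Hence, if a derivation has no step strictly above $q$, its
steps below $q$ form a derivation of the subterm at $q$, its \emph{projection}
at $q$.

\section{The inductive proof process}\label{sec:ind}

\subsection{Goals and residuals}

\begin{definition}[goal]
A \emph{goal} is a pair $(t,G)$ of a ground term and a guard. It has a step
$(t,G)\to_p(t',G)$ if $t\to_p t'$ and $G$ allows $p$ in $t$.
\end{definition}

Note that $G$ is matched at the root only, while $\Pi$ is matched everywhere. To
pass to an argument, we take a derivative in the manner of Brzozowski
\cite{Brz64}.

\begin{definition}[residual]
Let $c=f(t_1,\dots,\Box,\dots,t_n)$ be ground, with its hole at position $i$. If
$u$ is a variable, put $u/c=u$. If $u=f(u_1,\dots,u_n)$ and a substitution
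$\tau$ with domain $\bigcup_{j\ne i}\mathit{Var}(u_j)$ satisfies
$\tau u_j=t_j$ for all $j\ne i$, put $u/c=\tau u_i$. Otherwise $u/c$ is
undefined. With $W/i=\{w\mid iw\in W\}$, the \emph{residual} of $G$ is
\[
G/c=\{(u/c,\,W/i)\mid (u,W)\in G\cup\Pi,\ u/c\text{ is defined},\
W/i\ne\emptyset\}.
\]
\end{definition}

Let $\GG$ be the least set of guards containing $\emptyset$ and closed under
residuals. It is finite if the patterns of $\Pi$ are linear and its sets $W$ are
regular, since residual patterns are then subterms of the original ones.

\begin{definition}[thread]
A \emph{descent} leads from $(c[s],G)$ to $(s,G/c)$. A \emph{move} is a step or
a descent. A \emph{thread} is an infinite sequence of moves with infinitely many
root steps or infinitely many descents. A goal is \emph{safe} if no thread
starts from it.
\end{definition}

\begin{lemma}[lifting]\label{lem:lift}
Let $c$ be as above.
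\begin{enumerate}
\item $(c[s],G)\to_{iw}(c[s'],G)$ if and only if $(s,G/c)\to_w(s',G/c)$.
\item If $\Pi$ and $G$ are admissible, so is $G/c$.
\item A goal that starts an infinite sequence of moves has an infinite
derivation.
\item If $(t,G)$ is safe and $G\subseteq G'$, then $(t,G')$ is safe.
\end{enumerate}
\end{lemma}

\subsection{The focusing theorem}

Safety suits induction, because a descent discards all arguments but one.
However, a safe goal need not terminate.

\begin{example}
Consider outermost rewriting with
\[
\sy a\to\sy s(\sy a),\qquad \sy f(x,x)\to\sy b,\qquad
\sy f(\sy s^3(x),x)\to\sy b .
\]
The term $\sy f(\sy s(\sy a),\sy a)$ has an infinite derivation that alternates
between its two arguments. If either argument is frozen, the other makes the
root a redex within two steps. So $(\sy f(\sy s(\sy a),\sy a),\emptyset)$ is
safe.
\end{example}

In this example another goal, $(\sy a,\emptyset)$, is unsafe. The difficulty is
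to exclude systems that force such an alternation at every depth.

\begin{theorem}[focusing]\label{thm:focus}
Let $S$ be admissible. Then $\R$ $S$-terminates if and only if $(t,\emptyset)$
is safe for every $t\in\TF$.
\end{theorem}

Without admissibility, alternation at every depth can indeed be forced.

\begin{proposition}\label{prop:sharp}
There are three ground rules and a finite set of forbidden patterns for which
rewriting does not terminate, although every goal is safe.
\end{proposition}

\section{Abstraction, narrowing, and their constraints}\label{sec:constr}

\subsection{Abstraction and narrowing constraints}

To describe goals symbolically, we use one guard variable $\gamma$. A
\emph{guard expression} $\Gamma$ is $\emptyset$, $\gamma$, or
$\Gamma'/f(t_1,\dots,\Box,\dots,t_n)$ with $\Gamma'$ a guard expression and
$t_j\in\TFX$. A \emph{valuation} $\theta$ maps the variables to ground terms and
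$\gamma$ to an element of $\GG$. It thereby defines $\theta\Gamma\in\GG$.

An \emph{abstraction constraint} $A$ is a conjunction of formulas of three
kinds, which $\theta$ satisfies as follows:
\[
\begin{array}{ll}
s=t & \text{if }\theta s=\theta t;\\
s\red_\Gamma t & \text{if zero or more non-root steps lead from }
 (\theta s,\theta\Gamma)\text{ to }(\theta t,\theta\Gamma);\\
l\to_\Gamma r & \text{if }(\theta l,\theta\Gamma)\to_\epsilon
 (\theta r,\theta\Gamma).
\end{array}
\]
The empty conjunction is $\top$. The second kind of formula adapts the reduction
formulas of \cite{GK05}, and also takes over the role of their normal form
constraints.

\subsection{Ordering constraints}

An \emph{ordering constraint} has the form $\bigl((s,\Gamma)>(t,\Delta)\bigr)/A$.
An ordering $\succ$ on $\TF\times\GG$ \emph{satisfies} it if
$(\theta s,\theta\Gamma)\succ(\theta t,\theta\Delta)$ for all $\theta$
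satisfying $A$. Apart from the guards, these are the constraint problems of
\cite{GK05}.

\section{The termination proof procedure}\label{sec:proc}

\subsection{The proof steps}

A \emph{state} $(t,\Gamma,A)$ represents the goals $(\theta t,\theta\Gamma)$
with $\theta$ satisfying $A$, and asks that they start no thread. A \emph{top
state} $(t,\Gamma,A)^\epsilon$ only concerns threads that begin with a root
step. For $f\in\F$, the \emph{reference goal} is
$\gref=(f(x_1,\dots,x_n),\gamma)$. A \emph{proof tree for $f$} is a finite tree
with root $(f(x_1,\dots,x_n),\gamma,\top)$, in which each state is treated by
one of the rules of Table~\ref{tab:rules}.

\begin{table}[ht]
\caption{Inference rules}\label{tab:rules}
\medskip
\fbox{\begin{minipage}{0.96\textwidth}
\rn{Abstract:}
\[
\frac{(f(t_1,\dots,t_n),\ \Gamma,\ A)}
{(f(X_1,\dots,X_n),\Gamma,A')^\epsilon\qquad
(X_1,\Gamma/c_1,A')\quad\cdots\quad(X_n,\Gamma/c_n,A')}
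\]
where the $X_j$ are fresh variables, $c_i=f(X_1,\dots,X_n)[\Box]_i$, and $A'$ is
$A\wedge f(t_1,\dots,t_n)\red_\Gamma f(X_1,\dots,X_n)$.

\medskip
\rn{Narrow:}
\[
\frac{(t,\ \Gamma,\ A)^\epsilon}
{(r,\ \Gamma,\ A\wedge t=l\wedge l\to_\Gamma r)}
\]
with one child for each rule $l\to r$, freshly renamed, such that $l$ and $t$
have the same top symbol. There may be no child.

\medskip
\rn{Stop:} close $(t,\Gamma,A)$ or $(t,\Gamma,A)^\epsilon$, and record
$\bigl(\gref>(t,\Gamma)\bigr)/A$. The constraint may be omitted if all goals
represented by the state are known to be safe.
\end{minipage}}
\end{table}

It is often convenient to examine an argument before it is rewritten. In
\rn{Abstract}, we therefore allow $(X_i,\Gamma/c_i,A')$ to be replaced by an
\emph{early child} $(t_i,\Delta,A)$, provided that
\begin{equation}\label{eq:early}
\theta\Delta\subseteq(\theta\Gamma)/c\quad
\text{for every $\theta$ and every ground $c=f(\dots,\Box,\dots)$ with hole $i$.}
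\end{equation}
The choice $\Delta=\emptyset$ is always possible, and corresponds to the use of
the induction hypothesis in \cite{GK05}. The optional clause of \rn{Stop}
corresponds to their predicate $\mathit{TERMIN}$.

\subsection{Combining the steps}

A proof tree is \emph{exact} if \rn{Stop} is applied neither to the root nor to
its top child, and if equality holds in \eqref{eq:early} for every early child.

The \emph{basic tree} for $f$ applies \rn{Abstract} to the root, without early
children, and \rn{Narrow} to the top child. It closes all other states by
\rn{Stop}, recording every constraint. This tree is exact. Its constraints, one
for each argument and one for each rule of $f$, amount to
\[
\begin{array}{lcl}
(f(\bar x),\gamma)>(X_i,\gamma/c_i)&/&f(\bar x)\red_\gamma f(\bar X),\\[2pt]
(f(\bar x),\gamma)>(r,\gamma)&/&f(\bar x)\red_\gamma l\ \wedge\ l\to_\gamma r .
\end{array}
\]

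\subsection{The termination theorem}

We write $\SUC(f,\succ)$ if $\succ$ satisfies all constraints recorded in some
proof tree for $f$.

\begin{theorem}\label{thm:main}
For any finite rewrite system $\R$ and any admissible strategy $S$, the
following are equivalent.
\begin{enumerate}
\item $\R$ $S$-terminates.
\item There is a noetherian ordering $\succ$ on $\TF\times\GG$ such that
$\SUC(f,\succ)$ holds for every $f\in\F$.
\item There is a map $\TF\times\GG\to\mathbb N$, strictly decreasing along
descents, whose induced ordering satisfies the constraints of all exact proof
trees, and in particular of the basic trees.
\end{enumerate}
\end{theorem}

So the construction of the trees never needs to diverge or backtrack. One may
stop at the basic trees, or develop exact trees further to obtain simpler
constraints, without losing satisfiability.

Admissibility cannot be omitted. In the system of
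Proposition~\ref{prop:sharp}, write $g\Rightarrow g'$ if non-root steps followed
by one root step or one descent lead from $g$ to $g'$. As there is no thread,
$\Rightarrow^+$ is a noetherian ordering, and it satisfies the constraints of
the basic trees. Hence (2) holds and (1) fails.

\section{The innermost case}\label{sec:inn}

Take $\Pi=\emptyset$, and let $E(l\to r)$ contain the ground instances of $l$
whose proper subterms are irreducible. Then $\GG=\{\emptyset\}$, goals are just
terms, and descents lead to immediate subterms. Theorem~\ref{thm:main} gives the
following.

\begin{corollary}\label{cor:inn}
$\R$ is innermost terminating on $\TF$ if and only if a noetherian ordering on
$\TF$ with the subterm property satisfies the constraints of the basic trees.
\end{corollary}

The subterm property required in \cite{GK05} can thus be kept. A standard
example of bounded increase \cite{GTSS07} shows that $\F$-stability cannot be
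kept with it, however far the trees are developed.

\begin{example}
The system
\[
\sy{gt}(\sy s(x),0)\to\sy{true},\quad
\sy{gt}(\sy s(x),\sy s(y))\to\sy{gt}(x,y),\quad
\sy f(\sy{true},x,y)\to\sy f(\sy{gt}(x,y),x,\sy s(y))
\]
is innermost terminating, since $y$ increases up to a bound fixed by $x$. It has
a derivation through $u_0,v_0,u_1,\dots,u_n$, where
\[
u_j=\sy f(\sy{true},\sy s^n(0),\sy s^j(0)),\qquad
v_j=\sy f(\sy{gt}(\sy s^n(0),\sy s^j(0)),\sy s^n(0),\sy s^{j+1}(0)).
\]
Let $\succ$ satisfy a tree for $\sy f$ of height $k$ that omits no constraint.
By following top children and \rn{Narrow}, we see that each term in this list
with more than $k$ successors exceeds one of the next $k$. For large $n$, we
obtain a descending chain of three terms in the order of the list. Two of them
are both $u$'s or both $v$'s, and the earlier is embedded in the later. This is
impossible for an $\F$-stable ordering with the subterm property.
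\end{example}

\section{The outermost case}\label{sec:out}

\subsection{Guards and abstraction}

Take $\Pi=\{(l,\Pos\setminus\{\epsilon\})\mid l\to r\in\R\}$, and let $E$ allow
all instances. This strategy is admissible whatever the left-hand sides are, so
Theorem~\ref{thm:main} applies to every $\R$. All bans occurring in $\GG$ have
$W=\Pos$, and we write guards as sets of patterns. A goal has no step once one
of these patterns matches its term. If $\R$ is left-linear, $\GG$ is finite and
consists of sets of proper subterms of left-hand sides.

Our rule \rn{Abstract} creates a child for every argument, even a variable. In
\cite[Section~7]{GK05}, the rewriting of variable instances before a narrowing
step creates no proof obligation. This is unsound.

\begin{example}\label{ex:unsound}
Consider the rules
\[
\sy e\to\sy h(\sy g(\sy e)),\qquad \sy h(x)\to\sy a,\qquad
\sy g(\sy h(x))\to\sy f(x),\qquad \sy f(\sy a)\to\sy a .
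\]
With the outermost rules of \cite{GK05}, the satisfiable narrowing branches are
\[
\sy e\leadsto\sy h(\sy g(\sy e))\leadsto\sy a,\qquad \sy h(x)\leadsto\sy a,\qquad
\sy g(x)\leadsto\sy f(y)\leadsto\sy a,\qquad \sy f(x)\leadsto\sy a .
\]
All end in a normal form, so the procedure succeeds with no ordering constraint.
Yet for every $n$ there are outermost steps
\[
\sy f^n(\sy g(\sy e))\to\sy f^n(\sy g(\sy h(\sy g(\sy e))))
\to\sy f^{n+1}(\sy g(\sy e)).
\]
The missing obligation concerns $y$ in $\sy f(y)$. This remark applies to the
version \cite{GK05}; we make no claim about the rules of \cite{GK09}.
\end{example}

\subsection{The need for guards}

Could one add that obligation and still order terms alone? A finite proof tree
displays positions only down to some depth $k$. To account for a deeper step by
induction, it must apply the hypothesis either to a whole earlier term, or to a
displayed subterm in which the step occurs. The following definition retains
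only this requirement.

\begin{definition}
An ordering $\succ$ on $\TF$ \emph{covers $\R$ at depth $k\ge1$} if, for every
outermost derivation $t_0\to\dots\to t_n\to t_{n+1}$ whose last step has depth
greater than $k$, there is $j\le n$ such that
\begin{itemize}
\item[(a)] $t_0\succ t_j$, or
\item[(b)] $t_0\succ t_j|_p$ for some $p$ with $1\le|p|\le k$, and there is no
root step between $t_j$ and $t_n$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:plain}
No noetherian ordering on $\TF$ covers the system $\R_1$ of the introduction, at
any depth.
\end{proposition}

\subsection{Examples}

\begin{example}
With guards, $\R_1$ is easy. Put $Q=\{\sy q(x)\}$. The guards of $\GG$ are
$\emptyset$, $Q$, and two guards containing $x$, under which there is no step.
Use the basic trees, but with the early child $(x,\gamma/h(\Box))$ for each
unary symbol $h$. Give rank $0$ to the goals without a step. Give the other
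goals rank $1$ if their guard is $Q$. If their guard is $\emptyset$, give them
rank $2$ for top symbol $\sy f$, rank $3$ for $\sy q$, and rank $4$ for $\sy d$
or $\sy e$. Compare goals by rank, and then by size.

Every narrowing lowers the rank; under $Q$, this is because its result is
$\sy b$ or has top symbol $\sy q$. Every descent leads to a smaller term with a
non-empty guard, and does not raise the rank. Hence $\R_1$ is outermost
terminating.
\end{example}

\begin{example}
In the following system, termination depends on a non-linear pattern that is
overlapped by another rule:
\[
\begin{array}{c}
\sy g(x)\to\sy h(x),\qquad
\sy h(x)\to\sy f(\sy k(\sy h(\sy s(x))),\sy g(\sy s(x))),\\[2pt]
\sy k(x)\to\sy b,\qquad \sy f(\sy b,y)\to\sy b,\qquad
\sy f(\sy k(y),y)\to\sy b .
\end{array}
\]
Order goals by the size of their terms. Early children with guard $\emptyset$
then deal with the arguments of $\sy f$ and $\sy s$. Arguments of $\sy g$,
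$\sy h$ and $\sy k$ have no step under their guards, and narrowing $\sy f$ or
$\sy k$ yields $\sy b$.

The trees for $\sy g$ and $\sy h$ reach
$\sy f(\sy k(\sy h(\sy s(x))),\sy g(\sy s(x)))$, which we abstract. Its first
argument has only the step to $\sy b$. For the second, either $X_1=\sy b$ and
the guard contains a variable, or the guard contains the current instance of
$\sy h(\sy s(x))$ while $X_2$ is $\sy g(\sy s(x))$ or $\sy h(\sy s(x))$. The
derivations of these goals have length at most one, so the goals are safe. The
system is outermost terminating.
\end{example}

\section{Local strategies on operators}\label{sec:loc}

A local strategy gives each $n$-ary symbol $f$ a list $LS(f)$ over
$\{0,\dots,n\}$. A term with top symbol $f$ is evaluated by reading this list.
An entry $i>0$ calls for the evaluation of argument $i$. An entry $0$ calls for
a root step, whose result is then evaluated afresh; the entry is skipped if no
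rule applies.

As in \cite{GK05}, we attach the unread part of the list to the term. Let $\F'$
extend $\F$ by a unary symbol $\sy{ev}$ and by symbols $f^L$, for the suffixes
$L$ of $LS(f)$. Let $\R'$ consist of the rules
\[
\begin{array}{rcll}
\sy{ev}(f(\bar x))&\to&f^{LS(f)}(\bar x),\\
f^{[\,]}(\bar x)&\to&f(\bar x),\\
f^{i:L}(\bar x)&\to&f^L(x_1,\dots,\sy{ev}(x_i),\dots,x_n)&\text{for }i>0,\\
f^{0:L}(\bar l)&\to&\sy{ev}(r)&\text{for }f(\bar l)\to r\in\R,\\
f^{0:L}(\bar x)&\to&f^L(\bar x).
\end{array}
\]
Let $S'=(\emptyset,E)$, where $E$ requires all arguments of the redex to be in
$\TF$. For the last rule, it also requires that no rule of $\R$ applies at the
root of the instance of $f(\bar x)$.

\begin{proposition}\label{prop:local}
$\R$ terminates on $\TF$ under $LS$ if and only if $\R'$ $S'$-terminates.
\end{proposition}

Since $S'$ is admissible and has no ban, the equivalence of
Corollary~\ref{cor:inn} holds for every local strategy, with an ordering on
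$\mathcal T(\F')$.

\section{Conclusion}

Induction with abstraction and narrowing characterizes termination under every
admissible strategy, once the induction hypothesis records the residual patterns
of the context. The context itself can be frozen and then forgotten. Neither the
guards nor the admissibility hypothesis can be dropped.

Since termination is undecidable, so is the satisfiability of the constraints.
We have not implemented the method. Automating it will require sufficient
conditions on the ordering and, for systems that are not left-linear, a symbolic
treatment of the ground terms that occur in guards.

\appendix

\section{The lifting lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
(1) By construction, $u$ matches $c[s]$ exactly when $u/c$ is defined and
matches $s$. So $G\cup\Pi$ allows $iw$ in $c[s]$ exactly when $G/c$ allows $w$
in $s$. The remaining conditions on either side say that $s\to_w s'$.

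(2) If $u$ is linear, so is $u/c$. If $W$ is finite or cofinite, so is $W/i$.

(3) Descents shrink the term, so the sequence has infinitely many steps. By (1),
a step made after descents through $c_1,\dots,c_n$ remains a step when it is
placed in $c_1[\cdots c_n[\Box]\cdots]$ under the initial guard.

(4) A step under $G'$ is a step under $G$, and $G/c\subseteq G'/c$. So a thread
from $(t,G')$ gives a thread from $(t,G)$.
\end{proof}

\section{Proof of the focusing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:focus}]
If $\R$ $S$-terminates, all goals are safe by Lemma~\ref{lem:lift}(3).
Conversely, assume for the rest of this section that
\begin{equation}\label{eq:H}
\text{$S$ is admissible and every goal $(t,\emptyset)$ is safe.}
\end{equation}
Suppose that some $(t,\emptyset)$ has an infinite derivation. By
Lemma~\ref{lem:freeze} below, finitely many steps and one descent lead to
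another goal with an infinite derivation. Its guard is admissible by
Lemma~\ref{lem:lift}(2). Repeating the argument produces a thread from
$(t,\emptyset)$, contrary to \eqref{eq:H}.
\end{proof}

Call a position $p$ \emph{active} in an infinite derivation if infinitely many
of its steps are below $p$.

\begin{lemma}[branching]\label{lem:branch}
Assume \eqref{eq:H}.
\begin{enumerate}
\item An infinite derivation has only finitely many steps at each position.
\item There is no cycle $s\to^+s$.
\item If $p$ is active in an infinite derivation, the number of active positions
of depth $N$ below $p$ tends to infinity with $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, take a shortest position that is rewritten infinitely often. The
projection of a tail of the derivation at this position has infinitely many root
steps, so it is a thread.

(2) Repeating a cycle contradicts (1).

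(3) By (1), each active position has an active child, so the number in question
does not decrease. If it is bounded, it is eventually constant. There is then an
active position $q$ whose active extensions form a single branch
$q,qi_1,qi_1i_2,\dots$. Project a tail of the derivation at $q$, and give it the
empty guard. From some point on, all its steps are below $i_1$. Descend at
$i_1$ at that point. By Lemma~\ref{lem:lift}(1), the remaining steps form a
derivation of the new goal. Continuing with $i_2,i_3,\dots$ gives a thread, a
contradiction.
\end{proof}

To keep only one argument, we have to freeze the others. The danger is that a
frozen subterm later becomes equal to a moving one, so that a non-linear pattern
matches. We prevent this by first making one well-chosen step in each part to be
frozen.

\begin{lemma}[freezing]\label{lem:freeze}
Assume \eqref{eq:H}. If $G$ is admissible and $(t,G)$ has an infinite
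derivation, then $(t,G)\to^*(c[s],G)$ for some $c$ and $s$ such that $(s,G/c)$
has an infinite derivation.
\end{lemma}

\begin{proof}
Let $D:t_0\to_{p_0}t_1\to_{p_1}\cdots$ be an infinite derivation of $(t,G)$.
Choose $k\ge1$ such that all positions in the patterns of $G\cup\Pi$ have depth
at most $k$ and, for each ban $(u,W)\in G\cup\Pi$ with $u$ non-linear, $W$
contains all or none of the positions deeper than $k$. This is where
admissibility is used. Let $K$ be the number of positions in $\Pos$ of depth at
most $2k$.

Fix an active position $i$ of depth $1$. Let $b_1,\dots,b_m$, with $m\ge0$, be
the active positions of depth $k$ that are not below $i$. By
Lemma~\ref{lem:branch}(3), choose $N\ge2k$ such that, for each $j$, the set
$Z_j$ of active positions of depth $N$ below $b_j$ has more than $K^2+K$
elements. After deleting an initial part of $D$, we may assume that every step
has depth greater than $N+2k$, and is below $i$ or below some $b_j$.

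For $z\in Z_j$, let $n(z)$ be the least $n$ with $p_n\ge z$. Put
\[
s_z=t_0|_z=t_{n(z)}|_z,\qquad s'_z=t_{n(z)+1}|_z .
\]
Then $s_z\to s'_z$, and $s_z\ne s'_z$ by Lemma~\ref{lem:branch}(2).

The terms $t_n$, and the terms $v_j$ and $t_n^*$ constructed below, all have the
same symbols down to depth $N+2k$. For two such terms $t',t''$, a position $q$
with $|q|\le N$, and a pattern $u$ of $G\cup\Pi$, we therefore have:
\begin{itemize}
\item[(M)] If $u$ matches $t'|_q$ but not $t''|_q$, then some variable occurs at
two positions $o,o'$ of $u$ such that $t'|_{qo}=t'|_{qo'}$ and
$t''|_{qo}\ne t''|_{qo'}$.
\end{itemize}

\emph{Step 1: choosing the replacements.}
Put $v_0=t_0$. For $j=1,\dots,m$, we choose $z_j\in Z_j$ such that
$v_j=v_{j-1}[s'_{z_j}]_{z_j}$ satisfies the following, where $o$ and $o'$ range
over the positions of $t_0$ of depth at most $2k$:
\begin{itemize}
\item[(A)] $v_j|_o\ne v_j|_{o'}$ whenever $o$ and $o'$ are parallel and
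$o\le z_j$;
\item[(B)] $v_j|_{b_j}\ne t_n|_{o'}$ for all $o'$ and all $n$.
\end{itemize}
Note that $v_{j-1}|_{b_j}=t_0|_{b_j}$.

For a fixed parallel pair $(o,o')$, the candidates $z\ge o$ leave the subterm at
$o'$ unchanged and give pairwise different subterms at $o$. At most one of them
violates (A) for this pair.

For a fixed $o'$, suppose that two different candidates $z$ and $z'$ violate
(B), at times $n\le n'$ respectively. Write $z=b_jw$. Then $t_n|_{o'w}=s'_z$ and
$t_{n'}|_{o'w}=s_z$. As $|o'w|\le N+2k$, we can project $D$ at $o'w$. This gives
a cycle $s'_z\to^*s_z\to s'_z$, which is impossible.

So at most $K^2+K$ candidates are excluded, and $z_j$ exists.

\emph{Step 2: the replacements are steps.}
We show that $(v_{j-1},G)\to_p(v_j,G)$, where $z=z_j$ and $p=p_{n(z)}$. Since
$s_z\to s'_z$, only the bans at positions $q<z$ remain to be checked. Write
$p=qw$, and let $(u,W)$ belong to $\Pi$, or to $G\cup\Pi$ if $q=\epsilon$.
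Suppose that $w\in W$ and that $u$ matches $v_{j-1}|_q$.

If $u$ is linear, it also matches $t_{n(z)}|_q$ by (M). This contradicts the
step of $D$ at time $n(z)$.

If $u$ is non-linear, then $W$ contains all positions deeper than $k$, because
$|w|>k$. The first step of $D$ below $q$ is at such a position relative to $q$,
and it is made when the subterm at $q$ is still $t_0|_q$. Hence $u$ does not
match $t_0|_q$. If $|q|\ge k$, then $q\ge b_j$ and $v_{j-1}|_q=t_0|_q$, a
contradiction. If $|q|<k$, then (M) gives two parallel positions of depth at
most $2k$ whose subterms differ in $v_0$ and are equal in $v_{j-1}$. A
replacement that makes them equal violates (A).

\emph{Step 3: replaying argument $i$.}
Let $c=v_m[\Box]_i$ and $t^*_n=c[t_n|_i]$, so that $t^*_0=v_m$. If $p_n$ is not
below $i$, then $t^*_{n+1}=t^*_n$. Otherwise we claim that
$(t^*_n,G)\to_{p_n}(t^*_{n+1},G)$. Only the bans at the root need checking, so
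it suffices to show that a pattern of $G\cup\Pi$ that matches $t^*_n$ also
matches $t_n$.

If this fails, (M) gives parallel positions $o,o'$ of depth at most $k$ with
$t^*_n|_o=t^*_n|_{o'}$ and $t_n|_o\ne t_n|_{o'}$. By symmetry, assume that
$t^*_n|_o\ne t_n|_o$. The terms $t^*_n$ and $t_n$ differ only below
$b_1,\dots,b_m$, so $b_j=ow$ for some $j$ and $w$. Therefore
\[
v_j|_{b_j}=v_m|_{b_j}=t^*_n|_{b_j}=t^*_n|_{o'w},
\]
where $o'w$ is parallel to $b_j$ and has depth at most $2k$. If $o'\ge i$, the
last term is $t_n|_{o'w}$, contrary to (B). Otherwise it is $v_m|_{o'w}$.
Consider then the last replacement made below $b_j$ or below $o'w$; one exists,
since $z_j\ge b_j$. By (A), the two subterms differ after it, and hence in
$v_m$. This contradiction proves the claim.

Since $i$ is active, we have obtained an infinite derivation of $(v_m,G)$ with
all its steps below $i$. By Lemma~\ref{lem:lift}(1), $(t_0|_i,G/c)$ has an
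infinite derivation.
\end{proof}

\section{Proof of the termination theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(2)$\Rightarrow$(1). By Theorem~\ref{thm:focus}, it suffices to show that all
goals in $\TF\times\GG$ are safe. Otherwise, let $g$ be a $\succ$-minimal unsafe
goal, and take a successful tree for its top symbol. Say that $\theta$
\emph{refutes} a state $(t,\Gamma,A)$ if $\theta\gref=g$, $\theta$ satisfies
$A$, and $(\theta t,\theta\Gamma)$ starts a thread. For a top state, the thread
must begin with a root step.

Some valuation refutes the root. None refutes a state closed by \rn{Stop}, since
the goal in question would be known to be safe, or would be smaller than $g$. We
show that any other refuted state has a refuted child, which contradicts the
finiteness of the tree.

For \rn{Narrow}, the first step of the thread applies some rule $l\to r$.
Defining $\theta$ on its fresh variables by the matching substitution refutes
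the corresponding child.

For \rn{Abstract}, the thread starts with finitely many non-root steps, reaching
a goal $(f(s_1,\dots,s_n),\theta\Gamma)$, and continues with a root step or a
descent. Put $\theta X_j=s_j$, so that $\theta$ satisfies $A'$. In the case of a
root step, the top child is refuted. In the case of a descent at $i$, the goal
$(s_i,\theta(\Gamma/c_i))$ is unsafe, and the child $(X_i,\Gamma/c_i,A')$ is
refuted. Suppose this child was replaced by an early child $(t_i,\Delta,A)$. By
\eqref{eq:early} and Lemma~\ref{lem:lift}(1), the initial steps below $i$ give
$(\theta t_i,\theta\Delta)\to^*(s_i,\theta\Delta)$. The latter goal is unsafe by
\eqref{eq:early} and Lemma~\ref{lem:lift}(4), so the early child is refuted.

(1)$\Rightarrow$(3). By Lemma~\ref{lem:lift}(3), there is no infinite sequence
of moves. Each goal $g$ has finitely many moves. So, by K\"onig's lemma, the
sequences of moves from $g$ have a greatest length $\|g\|\in\mathbb N$, and
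every move decreases this number.

Take a state with components $t,\Gamma,A$ in an exact tree, and $\theta$
satisfying $A$. By induction along the tree, a sequence of moves leads from
$\theta\gref$ to $(\theta t,\theta\Gamma)$. Indeed, a top child adds non-root
steps, and an ordinary argument child adds non-root steps and a descent. An
early child adds a descent, by equality in \eqref{eq:early}, and a child of
\rn{Narrow} adds a root step. The sequence is non-empty unless the state is the
root or its top child. Hence $\|\theta\gref\|>\|(\theta t,\theta\Gamma)\|$ at
every application of \rn{Stop}.

(3)$\Rightarrow$(2). Use the basic trees.
\end{proof}

\section{A strategy that cannot be focused}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take constants $\sy a,\sy b,\sy c$, a symbol $\sy f$ of arity $5$, and the rules
\[
\sy a\to\sy b,\qquad\sy b\to\sy c,\qquad
\sy c\to\sy f(\sy b,\sy a,\sy b,\sy a,\sy a),
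\]
with $E$ allowing all instances. Equalities between arguments will serve as a
clock. Put
\[
\begin{array}{c}
U_0=\{\sy a,\ \sy f(x,y,x,y,z)\},\qquad U_1=\{\sy b,\ \sy f(x,y,z,x,y)\},\\[2pt]
U_2=\{\sy c,\ \sy f(x,x,y,z,z'),\ \sy f(y,z,x,z',x)\}.
\end{array}
\]
A ground term has \emph{phase} $e$ if it is matched by a pattern of $U_e$ and by
no pattern of the other two sets. Define vectors $v_h\in\mathbb N^5$ and indices
$m_h$ by the table
\[
\begin{array}{ccc|ccc|ccc}
h&v_h&m_h&h&v_h&m_h&h&v_h&m_h\\ \hline
0&10100&4&5&22111&3&10&22332&5\\
1&10110&5&6&22211&3&11&22333&1\\
2&10111&1&7&22311&4&12&32333&1\\
3&20111&2&8&22321&4&13&42333&2\\
4&21111&2&9&22331&5&14&43333&3
\end{array}
\]
and by $v_{h+15}=v_h+(3,3,3,3,3)$ and $m_{h+15}=m_h$. Then $v_{h+1}$ is obtained
by adding $1$ to entry $m_h$ of $v_h$, and $v_0,\dots,v_{14}$ are distinct
modulo $3$.

Let $\Pi$ contain the bans
$\bigl(\sy f(u_1,\dots,u_5),\ \bigcup_{j\ne m_h}j\Pos\bigr)$, for all $h<15$ and
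all choices of $u_j\in U_{v_h(j)\bmod3}$, renamed apart. These bans are
expressed by finitely many forbidden patterns. If the arguments of a term have
the phases $v_h\bmod3$, its steps are exactly those of its argument $m_h$.

Put $r_0=\sy a$, $r_1=\sy b$, $r_2=\sy c$, and recursively
\[
T_h=\sy f(r_{v_h(1)},\dots,r_{v_h(5)}),\qquad
r_{3j+3+e}=T_{15j+e}\quad(j\ge0,\ e=0,1,2).
\]

\emph{Claim.} For each $n$ there is a non-empty derivation from $r_n$ to
$r_{n+1}$, in which every term before the last has phase $n\bmod3$ and exactly
one possible step. Its length is $1$ unless $n\equiv2\pmod3$.

This is clear for $n\le2$. Let $n=3j+3+e$, and assume the claim for all smaller
indices. We must pass from $T_h$ to $T_{h+1}$ for $h=15j+e$ if $e<2$, and for
$h=15j+2,\dots,15j+14$ if $e=2$. In each case all entries of $v_h$ are less than
$n$. By the induction hypothesis, the only way to rewrite $T_h$ is to advance
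its argument $m_h$ until $T_{h+1}$ is reached. This takes one step when
$h\equiv0,1,14\pmod{15}$, because entry $m_h$ is then divisible by $3$.

It remains to check the phases. Give $\sy a,\sy b,\sy c,\sy f$ the weights
$1,2,3,0$. Each step increases the total weight, so the terms between $r_0$ and
$r_n$ are all distinct. Thus two arguments of $T_h$ are equal exactly when the
corresponding entries are, and strictly between $T_h$ and $T_{h+1}$ the moving
argument equals no other. Read $h$ modulo $15$. The table shows that $T_h$ has
phase $0$ for $h=0$, phase $1$ for $h=1$, and phase $2$ otherwise. Intermediate
terms occur only for $2\le h\le13$, and have no new equality between arguments.
They keep that of arguments $1$ and $2$ if $5\le h\le10$, and that of arguments
$3$ and $5$ otherwise. So they have phase $2$, and the claim is proved.

Consequently, each constant has a unique maximal derivation. It is infinite, and
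all five positions of depth $1$ are active in it.

Suppose now that a thread starts from some $(t,G)$. Only constants are
rewritten, so there are at most three root steps without an intervening descent,
and the thread has infinitely many descents. Lifting it as in
Lemma~\ref{lem:lift}(3) gives an infinite derivation of $t$ whose active
positions form a single branch. This branch passes through a leaf of $t$. The
projection at that leaf is an infinite derivation of a constant with only one
active position of depth $1$, a contradiction.
\end{proof}

\section{Proofs for the outermost and local cases}

\begin{proof}[Proof of Proposition~\ref{prop:plain}]
Suppose that $\succ$ covers $\R_1$ at depth $k$, and let $m\ge k$. Consider the
outermost derivation
\[
t_0=\sy d^m(\sy e)\to^+\sy q(\sy d^{2m}(\sy e))\to_\epsilon
t_n=\sy f(\sy d^{2m}(\sy e))\to t_{n+1},
\]
whose last step has depth $2m+1>k$. If case (a) applies, then $j>0$, and we
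apply the definition again to the part of the derivation that starts at $t_j$.
Eventually case (b) applies. It must concern $t_n$, because the step into $t_n$
is at the root. By transitivity, $\sy d^m(\sy e)\succ\sy d^{m'}(\sy e)$ for some
$m'\ge2m+1-k>m$. Iterating gives an infinite descending chain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We first show that if $\sy{ev}(t)$ terminates for all $t\in\TF$, then every term
of $\mathcal T(\F')$ terminates. For arguments in $\TF$, termination of
$f^L(t_1,\dots,t_n)$ follows by induction on $L$. Indeed, its step yields a term
of $\TF$, a term $\sy{ev}(t)$, or a term with a shorter list. In the last case,
the arguments terminate and must be back in $\TF$ before the next root step. The
general case follows by structural induction, again because a root step requires
arguments in $\TF$.

The same argument applies to $\R'$ without its fourth kind of rule. In that
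system, induction on $t$ shows that $\sy{ev}(t)$ terminates and can reach no
term of $\TF$ other than $t$. Hence every infinite derivation of $\R'$ uses the
fourth kind of rule infinitely often.

Finally, in a derivation from $\sy{ev}(t)$ with $t\in\TF$, the symbols outside
$\F$ lie on one path, and only the lowest of them can be rewritten. This path is
the stack of pending evaluations, and the rules of $\R'$ are the clauses that
define evaluation under $LS$. The derivations from $\sy{ev}(t)$ are therefore
the evaluations of $t$, with the fourth kind of rule performing the steps of
$\R$. So $\sy{ev}(t)$ terminates exactly when $t$ terminates under $LS$.
\end{proof}

\end{document}
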